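\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\textsc{f}}
\newcommand{\per}{\textsc{t}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\ind}{\mathsf{1}}
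\DeclareMathOperator{\Var}{\mathbb{V}ar}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\title[The optimal smoothing inequality]{The optimal smoothing inequality\\ for disordered polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best possible smoothing inequality for the class of disordered polymers studied by Caravenna and den Hollander. If the free energy vanishes for one disorder law, then for any other law it is bounded by a one-site variational formula. When the loop exponent is at least one, a single model attains this bound for all laws at once. The result holds at every disorder strength, for integrable disorder, and for bounded potentials of arbitrary sign. The bound is at most quadratic in the shift unless the potential changes sign and the disorder is two-valued, in which case a first-order transition can survive. For pinning and copolymer models with Gaussian disorder, the known constant $(1+\alpha)/2\beta^2$ is replaced near criticality by one that is exponentially small in $\beta^2$.
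\end{abstract}

\maketitle

\section{Introduction and main results}

Quenched disorder tends to round off phase transitions. For polymers near a defect line or an interface, Giacomin and Toninelli \cite{GT1}, \cite{GT2} made this precise by showing that the free energy vanishes at least quadratically at the critical point. Caravenna and den Hollander \cite{CdH} isolated the few structural properties on which this \emph{smoothing inequality} rests, and obtained a constant that is sharp in the limit of weak disorder. In this paper we compute exactly how large the free energy can be under these structural properties, at any disorder strength and at any distance from the critical point.

Section~\ref{sec:mot} recalls what is known, and Sections~\ref{sec:ass}--\ref{sec:fe} set up the framework. The theorems are stated in Section~\ref{sec:res} and discussed in Section~\ref{sec:disc}. Their proofs occupy Sections~\ref{sec:upper}--\ref{sec:tilt}.

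\subsection{Motivation}\label{sec:mot}

Let $(S_n)_{n\ge0}$ be a Markov chain, recurrent or transient, on a countable set $\mathsf E$. It starts from a state $0$, and its first return time $\tau_1$ to this state satisfies
\begin{equation}\label{eq:tail}
\p(\tau_1=n)=n^{-(1+\alpha)+o(1)}
\end{equation}
along the multiples of the period, for some $\alpha\ge0$. For a bounded potential $\phi\colon\mathsf E\to\R$, an i.i.d.\ sequence $(\omega_n)_{n\in\N}$, a disorder strength $\beta>0$ and a shift $h\in\R$, the partition function is
\begin{equation}\label{eq:model}
\e\Big[e^{\sum_{n=1}^N(h+\beta\omega_n)\phi(S_n)}\,\ind_{\{S_N=0\}}\Big].
\end{equation}
The \emph{pinning model} and the \emph{copolymer model} (see \cite{G}) are of this form, with $\phi$ taking the values $0$ and $1$.

Write $\gamma=1+\alpha$ for the loop exponent, and suppose that the free energy vanishes at $(\bar\beta,\bar h)$. The following bounds on the free energy at $(\bar\beta,\bar h+t)$ are known.
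\begin{itemize}
\item For standard Gaussian disorder it is at most $\gamma t^2/2\bar\beta^2$ (see \cite{GT2}, \cite{G}, \cite{CdH}). Quadratic bounds for pinning and copolymer models with bounded disorder, or with a sufficiently regular density, are proved in \cite{GT1}.
\item If $\phi\ge0$ and the disorder has unit variance and locally finite exponential moments, then it is at most $(1+o(1))\,\gamma t^2/2\bar\beta^2$ as $\bar\beta\to0$ and $t/\bar\beta\to0$ \cite[Theorem~1.9]{CdH}.
\item For the pinning model with locally finite exponential moments, Giacomin and Zamparo \cite{GZ} removed the restriction on $\bar\beta$. Their bound is $ct^2$ for small $t$, with an unspecified constant $c$.
\end{itemize}
These results leave open what the best bound is at a fixed $\bar\beta$, and whether the conditions on the potential and on the disorder are needed.

\subsection{Assumptions}\label{sec:ass}

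On the disorder we impose only a first moment.

\begin{assumption}[The disorder]\label{ass:dis}
The variables $(\omega_n)_{n\in\N}$ are i.i.d.\ under $\bbP$, integrable, centered and not a.s.\ zero.
\end{assumption}

Put $\M(\delta):=\bbE[e^{\delta\omega_1}]\in(0,\infty]$. When $\bbE[|\omega_1|e^{\delta\omega_1}]<\infty$, let $\bbP_\delta$ be the i.i.d.\ law whose marginal has density $e^{\delta\omega_1}/\M(\delta)$ with respect to that of $\bbP$.

Fix a compact set $\Sigma\subset\R$ of \emph{spin values}, with $0\in\Sigma$ and $s_0:=\max_{s\in\Sigma}|s|>0$. By symmetry we may suppose that $\Sigma$ contains a positive number. We say that $\Sigma$ \emph{has a sign} if $\Sigma\subset[0,\infty)$.

\begin{assumption}[The partition function {[I]}]\label{ass:spin}
For each $N\in\N$ there is a finite measure $\p_N$ on $\Sigma^N$ such that
\begin{equation}\label{eq:Z}
Z_N(x)=\int_{\Sigma^N}e^{\sum_{n=1}^Nx_n\sigma_n}\,\p_N(\dd\sigma),\qquad x\in\R^\N .
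\end{equation}
\end{assumption}

The case of interest is $x_n=h+\beta\omega_n$, but it is convenient to let the law of $x_n$ be arbitrary. Let $\cP_1$ be the set of probability measures on $\R$ with a finite first moment. For $\nu\in\cP_1$, let $\bbP^\nu$ be the law under which the $x_n$ are i.i.d.\ with marginal $\nu$. The next assumption refers to a reference law $\mu\in\cP_1$ and an exponent $\gamma\in(0,\infty)$. We write $\vartheta$ for the left shift and $\log^-:=\max\{-\log,0\}$.

\begin{assumption}[The partition function {[II]}]\label{ass:poly}
\
\begin{enumerate}
\item $Z_{N+M}(x)\ge Z_N(x)\,Z_M(\vartheta^Nx)$ holds $\bbP^\mu$-a.s., for all $N,M\in\N$.
\item For some $\per\in\N$, the quantity $\bbE^\mu[\log^-(N^\gamma Z_N)]$ is finite for $N\in\per\N$, and is $o(\log N)$ as $N\to\infty$ in $\per\N$.
\end{enumerate}
\end{assumption}

\begin{remark}\rm
The model \eqref{eq:model} satisfies Assumption~\ref{ass:spin} and property (1) whenever $\phi$ takes values in $\Sigma$. Property (2) follows from the hypothesis of \cite{CdH} that $Z_N\ge c(\omega)N^{-\gamma}$ with $\bbE[\log c]>-\infty$, understood along a sublattice as in the proofs there. For pinning and copolymer models, a single excursion shows that (2) holds with $\gamma=1+\alpha$ for every $\mu\in\cP_1$.
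\end{remark}

\subsection{Free energy}\label{sec:fe}

For $\nu\in\cP_1$ the \emph{free energy} is
\begin{equation}
\f(\nu):=\limsup_{N\to\infty}\frac1N\,\bbE^\nu[\log Z_N].
\end{equation}
We write $\f(\beta,h;\delta)$ when $\nu$ is the law of $h+\beta\omega_1$ under $\bbP_\delta$.

We will compare $\f$ with a quantity that involves one site only. Throughout the paper,
\[
p:=1/\gamma .
\]
For $\rho$ in the set $\cP(\Sigma)$ of probability measures on $\Sigma$, let $z_\rho(x):=\int e^{sx}\rho(\dd s)$. Let $\cU$ be the convex cone of functions
\begin{equation}\label{eq:U}
u(x)=\int_{\cP(\Sigma)}z_\rho(x)^p\,\pi(\dd\rho),\qquad x\in\R,
\end{equation}
where $\pi$ is a finite non-zero measure. This cone contains the positive constants and is invariant under translations of $x$. For each $u\in\cU$, the function $\gamma\log u$ is convex and $s_0$-Lipschitz. Define the \emph{restricted relative entropy}
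\begin{equation}\label{eq:D}
D(\nu\,|\,\mu):=\sup_{u\in\cU}\Big\{\int\log u\,\dd\nu-\log\int u\,\dd\mu\Big\}\in[0,\infty),\qquad\mu,\nu\in\cP_1.
\end{equation}
By the Donsker--Varadhan formula, $D(\nu\,|\,\mu)$ is at most the relative entropy $H(\nu\,|\,\mu)$. Unlike the latter, it stays finite when $\mu$ and $\nu$ are mutually singular.

\subsection{Main results}\label{sec:res}

\subsubsection{$\bullet$ Smoothing}

Our first theorem treats all changes of the disorder law at once. The second shows that it cannot be improved.

\begin{theorem}[Smoothing inequality]\label{th:main}
Under Assumptions~{\rm\ref{ass:spin}} and~{\rm\ref{ass:poly}}, if $\f(\mu)=0$, then
\begin{equation}\label{eq:main}
\f(\nu)\le\gamma\,D(\nu\,|\,\mu)\qquad\forall\,\nu\in\cP_1 .
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{th:opt}
Let $\gamma=1+\alpha\ge1$ and let $\mu\in\cP_1$ be centered. There are a transient Markov chain satisfying \eqref{eq:tail} and a potential $\phi$ with values in $\Sigma$ for which the model \eqref{eq:model} satisfies Assumptions~{\rm\ref{ass:spin}} and~{\rm\ref{ass:poly}}, and
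\begin{equation}\label{eq:opt}
\f(\nu)=\gamma\,D(\nu\,|\,\mu)\qquad\forall\,\nu\in\cP_1 .
\end{equation}
\end{theorem}

\noindent
Centering $\mu$ only fixes the origin of $h$, because a translation of $x$ can be absorbed into $\p_N$.

\subsubsection{$\bullet$ Shifting}

From now on Assumption~\ref{ass:dis} is in force. Set
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_\beta(t)&:=\gamma\sup_{u\in\cU}\Big\{\bbE[\log u(\beta\omega_1+t)]-\log\bbE[u(\beta\omega_1)]\Big\}\in[0,s_0|t|],\\
A_\beta&:=\sup_{t\ne0}\frac{2\beta^2\,\Phi_\beta(t)}{\gamma\,t^2}.
\end{split}
\end{equation}
When $\mu$ is the law of $\bar h+\bar\beta\omega_1$, Theorem~\ref{th:main} says that $\f(\bar\beta,\bar h;0)=0$ implies
\begin{equation}\label{eq:shift}
\f(\bar\beta,\bar h+t;0)\le\Phi_{\bar\beta}(t)\le\frac{\gamma}{2\bar\beta^2}\,A_{\bar\beta}\,t^2\qquad\forall\,t\ne0.
\end{equation}
For $\gamma\ge1$, the model of Theorem~\ref{th:opt} turns the first inequality into an equality for all $t$. Hence $A_{\bar\beta}$ is the best constant, and it remains to decide when it is finite. The relevant condition is
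\begin{equation}\label{eq:Q}
\text{$\Sigma$ has a sign, or the support of $\omega_1$ has at least three points.}
\end{equation}
Let $m_k:=\bbE[\omega_1^k]$. Under \eqref{eq:Q}, and with $1/\infty=0$, put
\begin{equation}\label{eq:A0}
A_0:=\begin{cases}
1/m_2&\text{if $\Sigma$ has a sign or $m_4=\infty$},\\[1mm]
\Big(m_2-\dfrac{m_3^2}{m_4-m_2^2}\Big)^{-1}&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}[When smoothing is quadratic]\label{th:quad}
\
\begin{enumerate}
\item[(a)] If \eqref{eq:Q} holds, then $A_\beta<\infty$ for every $\beta>0$.
\item[(b)] If \eqref{eq:Q} fails and $\gamma>1$, then for every $\beta>0$ there is a $c\ne0$ such that $\Phi_\beta(t)\ge\max\{ct,0\}$ for all $t$. The model of Theorem~{\rm\ref{th:opt}} then has a first-order transition.
\item[(c)] If \eqref{eq:Q} holds, then $\limsup_{\beta\downarrow0}A_\beta\le A_0$. If moreover $\M$ is finite near $0$, then $\lim_{\beta\downarrow0}A_\beta=A_0$.
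\end{enumerate}
\end{theorem}

Close to the critical point, the constant is a restricted Fisher information:
\begin{equation}\label{eq:I}
\cI_\beta:=\sup\bigg\{\frac{\bbE[u'(\beta\omega_1)]^2}{\Var(u(\beta\omega_1))}\colon\ u\in\cU,\ 0<\Var(u(\beta\omega_1))<\infty\bigg\},\qquad\sup\emptyset:=0 .
\end{equation}

\begin{theorem}[The critical constant at fixed disorder strength]\label{th:const}
Let $\gamma\ge1$ and $\beta>0$.
\begin{enumerate}
\item[(a)] If $\Sigma$ has a sign, then $\lim_{t\downarrow0}\Phi_\beta(t)/t^2=\frac\gamma2\,\cI_\beta<\infty$.
\item[(b)] If $\Sigma=\{0,1\}$ and $\omega_1$ is standard Gaussian, then for all $t>0$
\begin{equation}\label{eq:gauss}
\Phi_\beta(t)=\gamma\max_{q\in[0,1]}\bbE\Big[\log\Big(1-q+q\,e^{(\beta\omega_1+t)/\gamma-\beta^2/2\gamma^2}\Big)\Big],
\end{equation}
and
\begin{equation}\label{eq:gauss2}
\Phi_\beta(t)\sim\frac{t^2}{2\gamma\,(e^{\beta^2/\gamma^2}-1)},\qquad t\downarrow0 .
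\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection{$\bullet$ Tilting}

The proof in \cite{CdH} goes through a comparison between tilting and shifting, valid for $\beta$ and $\delta$ below a threshold set by the exponential moments \cite[Theorem~1.8]{CdH}. We do not need this comparison, but our estimates give its exact range and its best constants. Let $\Sigma$ have a sign, and let $\beta,\delta>0$ be such that $\bbP_\delta$ is defined. For $\rho\in\cP(\Sigma)$ with $\rho(\{0\})<1$, let $t_\rho>0$ be the unique solution of
\[
\bbE[\log z_\rho(\beta\omega_1+t_\rho)]=\bbE_\delta[\log z_\rho(\beta\omega_1)],
\]
and put $C^-:=\inf_\rho t_\rho/\beta\delta$ and $C^+:=\sup_\rho t_\rho/\beta\delta$.

\begin{theorem}[Tilting versus shifting]\label{th:tilt}
The numbers $C^\pm$ are the best constants for which
\begin{equation}\label{eq:tilt}
\f(\beta,h+C^-\beta\delta;0)\le\f(\beta,h;\delta)\le\f(\beta,h+C^+\beta\delta;0)
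\end{equation}
holds for all $h\in\R$ and all models satisfying Assumption~{\rm\ref{ass:spin}}. (If $C^+=\infty$, no finite constant works on the right.) We always have $C^->0$, while $C^+<\infty$ if and only if $\M(\delta+\beta s_0)<\infty$.
\end{theorem}

\noindent
Negative tilts are covered by exchanging the roles of $\bbP$ and $\bbP_\delta$ and recentering.

\subsection{Discussion}\label{sec:disc}

\noindent\textbf{1.}
Since $D\le H$, Theorem~\ref{th:main} contains the smoothing inequality with respect to a tilt \cite[Theorem~1.5]{CdH} for partition functions of the form \eqref{eq:Z}. Theorem~\ref{th:quad} extends the inequalities with respect to a shift in \cite{CdH} and \cite{GZ} to all $\beta$, all $t$ and signed potentials. For signed potentials, the weak-disorder constant of \cite{CdH} remains valid precisely when $m_3=0$.

Two-valued disorder with signed spins was used in \cite[Section~1.5]{CdH} to show that tilting and shifting need not be comparable. Theorem~\ref{th:quad} shows that smoothing itself can fail in this case, and in no other.

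\medskip\noindent\textbf{2.}
Theorem~\ref{th:const}(b) applies to Gaussian pinning and copolymer models with $\gamma=1+\alpha$. The constant in \eqref{eq:gauss2} is strictly smaller than $\gamma/2\beta^2$ for every $\beta$. The gain comes from the discreteness of the spins. For $\Sigma=[0,1]$ and $0\le t\le\beta^2/\gamma$, the density of the Gaussian shift belongs to $\cU$, so that $\Phi_\beta(t)=\gamma t^2/2\beta^2$.

\medskip\noindent\textbf{3.}
Although no exponential moment is assumed, Lemma~\ref{lem:frac} below shows that $\f(\mu)=0$ forces one on the right tail as soon as positive spins occur. The new laws to which \eqref{eq:shift} applies are therefore those with a heavy left tail. For $\Sigma=\{0,1\}$ every non-constant $u\in\cU$ grows like $e^{x/\gamma}$. Hence, for $\gamma\ge1$, the optimal bound is of exact order $t^2$ if $\M(2\beta/\gamma)<\infty$, and is $o(t^2)$ otherwise.

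\medskip\noindent\textbf{4.}
The closest precedent for \eqref{eq:D} is the universal upper bound of Giacomin and Lacoin \cite{GL} for arbitrary random contact sets. It is the case of Lemma~\ref{lem:tensor} in which $\gamma=1$, $\Sigma=\{0,1\}$ and $\nu$ is a shift of $\mu$, and it is saturated by independent spins. For $\gamma=1$, the expressions in \eqref{eq:gauss}--\eqref{eq:gauss2} appear in \cite{GL}. The optimization in \eqref{eq:D} is a log-optimal portfolio problem in the sense of \cite{AC}.

Lemma~\ref{lem:frac} is a moment form of the rare stretch strategy of \cite{Mo}, \cite{BG}, \cite{GT2}. The construction in Section~\ref{sec:opt} combines the fractional moment estimate of Toninelli \cite{T} with a race between exponential variables, a device used in coding theory by Li and El Gamal \cite{LE}. The differential inequalities in Lemma~\ref{lem:diff} extend one used in \cite[Section~3]{CdH}.

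\medskip\noindent\textbf{5.}
Optimality is meant within the class defined by our assumptions, and we claim it only for $\gamma\ge1$. The extremal chain depends on $\mu$. Its return law has a logarithmic correction, so that, like a general pinning model, it meets the pointwise lower bound of \cite{CdH} with every exponent larger than $\gamma$. Particular models can be much smoother: for pinning with relevant disorder, an essential singularity was predicted by Derrida and Retaux \cite{DR}. When $\cI_\beta>0$, Theorems~\ref{th:opt} and~\ref{th:const} show that not even a bound $o(t^2)$ follows from the structural assumptions alone.

\section{The upper bound: proof of Theorem~\ref{th:main}}\label{sec:upper}

\subsection{From rare stretches to a moment bound}

\begin{lemma}\label{lem:frac}
Under Assumptions~{\rm\ref{ass:spin}} and~{\rm\ref{ass:poly}}, if $\f(\mu)=0$, then $\bbE^\mu[Z_N^{\,p}]\le1$ for all $N\in\N$.
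\end{lemma}

\begin{proof}
Put $Y_N:=\log^-(N^\gamma Z_N)$, $Z_0:=1$ and $Y_0:=0$. For each $\epsilon>0$ there is a $C_\epsilon\ge0$ such that $\bbE^\mu[Y_N]\le\epsilon\log N+C_\epsilon$ for all $N\in\per\N$.

Fix $K\ge1$, $\ell\in\per\N$ and $a>0$ with $q:=\bbP^\mu(\log Z_\ell\ge a)>0$, and set $L:=\lceil K/q\rceil$. Let $J$ be the first $j\ge1$ with $\log Z_\ell(\vartheta^{(j-1)\ell}x)\ge a$, and let $T:=\ell\min\{J,L\}$. By super-additivity,
\[
\log Z_T\ge a\,\ind_{\{J\le L\}}-\gamma\log(L\ell)-\sum_{j=1}^LY_{(j-1)\ell}\,\ind_{\{J=j\}}-Y_{L\ell}.
\]
The $j$-th block is independent of $Y_{(j-1)\ell}$, so $\bbE^\mu[Y_{(j-1)\ell}\ind_{\{J=j\}}]\le q\,\bbE^\mu[Y_{(j-1)\ell}]$. Since $Lq\le K+1$ and $\bbP^\mu(J\le L)\ge1-e^{-K}$, we get
\begin{equation}\label{eq:cycle}
\bbE^\mu[\log Z_T]\ge(1-e^{-K})a-\big(\gamma+(K+2)\epsilon\big)\log\frac{(K+1)\ell}{q}-(K+2)C_\epsilon .
\end{equation}

Iterating the bounded stopping time $T$ cuts $x$ into i.i.d.\ pieces. Super-additivity and the law of large numbers give $\limsup_{N\in\per\N}\frac1N\log Z_N\ge\bbE^\mu[\log Z_T]/\bbE^\mu[T]$ a.s. By Kingman's theorem this $\limsup$ is at most $\f(\mu)=0$. Hence the right-hand side of \eqref{eq:cycle} is non-positive.

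Given $\gamma'>\gamma$, choose first $K$ large and then $\epsilon$ small. We obtain a constant $C$, independent of $\ell$ and $a$, such that
\[
\bbP^\mu(\log Z_\ell\ge a)\le C\,\ell\,e^{-a/\gamma'}\qquad\forall\,\ell\in\per\N,\ a>0 .
\]
Thus for every $r\in(0,p)$ there is a $C_r$ with $\bbE^\mu[Z_\ell^r]\le C_r\ell$ for all $\ell\in\per\N$. For $N\in\N$ and $k\in\per\N$, super-additivity and independence give $\bbE^\mu[Z_N^r]^k\le\bbE^\mu[Z_{kN}^r]\le C_rkN$. Letting $k\to\infty$, we find $\bbE^\mu[Z_N^r]\le1$. Now let $r\uparrow p$ and use Fatou's lemma.
\end{proof}

\subsection{Reduction to one site}

The next inequality uses no super-additivity. It holds for any system of bounded spins in a random field.

\begin{lemma}\label{lem:tensor}
Let $Z_N$ be as in \eqref{eq:Z}, with $\p_N\ne0$. For all $\mu,\nu\in\cP_1$,
\[
p\,\bbE^\nu[\log Z_N]\le\log\bbE^\mu[Z_N^{\,p}]+N\,D(\nu\,|\,\mu).
\]
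\end{lemma}

\begin{proof}
We may assume that $\bbE^\mu[Z_N^p]<\infty$. For $0\le k\le N$ let
\[
U_k(x_1,\dots,x_k):=\int Z_N(x)^p\,\mu(\dd x_{k+1})\cdots\mu(\dd x_N).
\]
Since $\log Z_N$ is Lipschitz, $U_k$ is finite everywhere and $\log U_k$ is Lipschitz. As a function of $x_k$ alone, $Z_N$ equals $c\,z_\rho(x_k)$, where $c>0$ and $\rho\in\cP(\Sigma)$ depend continuously on the other coordinates. Therefore $x_k\mapsto U_k(x_1,\dots,x_k)$ belongs to $\cU$. Its $\mu$-integral is $U_{k-1}$, so \eqref{eq:D} gives
\[
\int\log U_k(x_1,\dots,x_k)\,\nu(\dd x_k)\le\log U_{k-1}(x_1,\dots,x_{k-1})+D(\nu\,|\,\mu).
\]
Take the expectation under $\bbP^\nu$ and sum over $k=1,\dots,N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By Lemmas~\ref{lem:frac} and~\ref{lem:tensor}, $\frac1N\bbE^\nu[\log Z_N]\le\gamma D(\nu\,|\,\mu)$ for every $N$. \qed

\section{An extremal model: proof of Theorem~\ref{th:opt}}\label{sec:opt}

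In this section $p\le1$, so that $(\sum_ia_i)^p\le\sum_ia_i^p$ for $a_i\ge0$. A \emph{block of length $n$} is a function $W(x)=\int e^{\sum_{i=1}^nx_i\sigma_i}Q(\dd\sigma)$, where $Q$ is a non-zero finite measure on $\Sigma^n$ with finite support. Expectation over auxiliary randomness is written $\bE$.

\subsection{Nearly optimal blocks}

\begin{lemma}\label{lem:block}
Let $\mu,\nu\in\cP_1$ and $\epsilon>0$. For all large $n$ there is a block $W$ of length $n$ with
\[
\bbE^\mu[W^p]\le1,\qquad\frac1n\,\bbE^\nu[\log W]\ge\gamma D(\nu\,|\,\mu)-\epsilon .
\]
\end{lemma}

\begin{proof}
\textbf{1.} We first reduce \eqref{eq:D} to finite mixtures. Take $u$ as in \eqref{eq:U} with $\int u\,\dd\mu<\infty$, scaled so that $\pi$ is a probability. Draw $\rho_1,\dots,\rho_m$ independently from $\pi$, let $\hat\rho_j$ be the empirical measure of $m$ independent samples from $\rho_j$, and put $u_m:=\frac1m\sum_jz_{\hat\rho_j}^p$.

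For fixed $x$ the summands are i.i.d.\ and uniformly bounded. Their mean tends to $u(x)$ as $m\to\infty$, and is at most $u(x)$ by Jensen's inequality. So $u_m(x)\to u(x)$ in probability. Since $|\log u_m(x)|\le ps_0|x|$, it follows that
\[
\bE\int\log u_m\,\dd\nu\to\int\log u\,\dd\nu,\qquad\bE\log\int u_m\,\dd\mu\le\log\int u\,\dd\mu .
\]
After normalization, we conclude that $D(\nu\,|\,\mu)$ is the supremum of $\int\log u\,\dd\nu$ over the functions
\[
u=\sum_{j=1}^m\pi_jz_j^p,\qquad\pi_j>0,\quad\sum_{j=1}^m\pi_j=1,\quad\int z_j^p\,\dd\mu=1,
\]
where the $z_j$ are blocks of length one. Fix such a $u$ with $\gamma\int\log u\,\dd\nu\ge\gamma D(\nu\,|\,\mu)-\epsilon/2$.

\medskip\noindent\textbf{2.}
For a word $w\in\{1,\dots,m\}^n$ put $\pi_w:=\prod_i\pi_{w_i}$ and $z_w(x):=\prod_iz_{w_i}(x_i)$. Let $(\xi_w)$ be independent exponential variables of mean one, and define the random block
\[
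W:=\sum_w\Big(\frac{\pi_w}{R\,\xi_w}\Big)^{\gamma}z_w,\qquad R:=\sum_w\frac{\pi_w}{\xi_w}.
\]
For every realization, $\bbE^\mu[W^p]\le\sum_w\pi_w/(R\xi_w)=1$.

In the other direction, $W(x)^p\ge R^{-1}\max_w\pi_wz_w(x)^p/\xi_w$. The reciprocal of this maximum is a minimum of independent exponential variables. It is therefore exponential, with rate $\sum_w\pi_wz_w(x)^p=\prod_iu(x_i)$. By Jensen's inequality,
\[
p\,\bE[\log W(x)]\ge\sum_{i=1}^n\log u(x_i)-\bE[\log R].
\]
For $\theta\in(0,1)$,
\[
\bE[\log R]\le\frac1\theta\log\bE[R^\theta]\le\frac1\theta\log\Gamma(1-\theta)+\frac n\theta\log\sum_{j=1}^m\pi_j^\theta .
\]
Taking $\theta$ close to $1$, we see that $\gamma\,\bE[\log R]\le n\epsilon/2$ for large $n$. Now integrate over $x$ under $\bbP^\nu$, and choose a realization of $(\xi_w)$ for which $\bbE^\nu[\log W]$ is at least its average.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}

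\noindent\textbf{1.}
The space $\cP_1$ is separable for the Wasserstein distance of order one. Let $(\nu_k)_{k\in\N}$ list each element of a countable dense set infinitely often. Choose $n_1<n_2<\cdots$ and blocks $W_{n_k}$ of length $n_k$ as in Lemma~\ref{lem:block}, with $\nu=\nu_k$ and $\epsilon=1/k$. For all other $n\ge0$ put $W_n\equiv1$.

Let $Q_n$ be the measure defining $W_n$. Its mass is $W_n(0)$. This is at most $1$, because $\log W_n$ is convex and $\mu$ is centered:
\[
\log W_n(0)\le\bbE^\mu[\log W_n]\le\gamma\log\bbE^\mu[W_n^p]\le0 .
\]

\medskip\noindent\textbf{2.}
Let $K(n):=c\,[n\log^2(n+1)]^{-\gamma}$, with $c>0$ so small that $2\sum_nK(n)^p<1$. Then also $2\sum_nK(n)<1$. From the state $0$, the chain picks $n\ge0$ and $\sigma\in\Sigma^n$ with probability
\[
K(n+1)\,\big[\ind_{\{\sigma=(0,\dots,0)\}}+Q_n(\{\sigma\})\big].
\]
It then visits the states $(\sigma,1),\dots,(\sigma,n)$ in order and returns to $0$. With the remaining probability it jumps from $0$ to an absorbing state $\dagger$. Put $\phi(\sigma,i):=\sigma_i$ and $\phi(0):=\phi(\dagger):=0$.

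The state space is countable, and $K(n)\le\p(\tau_1=n)\le2K(n)$, which gives \eqref{eq:tail}. The partition function is
\begin{equation}\label{eq:ext}
Z_N(x)=\sum_{k\ge1}\ \sum_{0=j_0<\dots<j_k=N}\ \prod_{i=1}^kK(j_i-j_{i-1})\big[1+W_{j_i-j_{i-1}-1}(\vartheta^{j_{i-1}}x)\big].
\end{equation}
In particular $Z_N\ge K(N)$, so Assumption~\ref{ass:poly} holds and $\f\ge0$.

\medskip\noindent\textbf{3.}
By \eqref{eq:ext} and independence,
\[
\bbE^\mu[Z_N^p]\le\sum_{k\ge1}\Big(2\sum_nK(n)^p\Big)^k<\infty
\]
uniformly in $N$. Hence $\f(\mu)=0$ by Jensen's inequality, and Theorem~\ref{th:main} gives ``$\le$'' in \eqref{eq:opt}. Since $Z_{n_k+1}\ge K(n_k+1)W_{n_k}$, we have ``$\ge$'' for every $\nu$ in the dense set. Both sides of \eqref{eq:opt} are $s_0$-Lipschitz in $\nu$ for the Wasserstein distance, so equality holds everywhere. \qed

\section{Quadratic smoothing: proof of Theorem~\ref{th:quad}}\label{sec:quad}

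In the remaining sections we write $\omega$ for $\omega_1$. Let $\cG_\beta$ be the set of functions $y\mapsto\log u(\beta y)$ with $u\in\cU$, and put $\|f\|:=\bbE|f(\omega)|$.

\subsection{Preparation}

\begin{lemma}\label{lem:diff}
Let $\kappa:=(2+6p)s_0$. Every $f\in\cG_\beta$ satisfies $|f'''|\le\kappa\beta f''$. If $\Sigma$ has a sign, then also $0\le f''\le\kappa\beta f'$.
\end{lemma}

\begin{proof}
By scaling, take $\beta=1$. Put $\ell:=\log z_\rho$. Then $\ell'(y),\ell''(y),\ell'''(y)$ are the first three cumulants of a law on $\Sigma$, so $|\ell'|\le s_0$ and $|\ell'''|\le2s_0\ell''$. Let $\langle\cdot\rangle$ be the average over $\rho$ with respect to $z_\rho(y)^p\pi(\dd\rho)/u(y)$, and let $d:=\ell'-\langle\ell'\rangle$. Differentiation gives
\[
f'=p\langle\ell'\rangle,\qquad f''=p\langle\ell''\rangle+p^2\langle d^2\rangle,\qquad f'''=p\langle\ell'''\rangle+3p^2\langle d\,\ell''\rangle+p^3\langle d^3\rangle .
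\]
The first claim follows from $|d|\le2s_0$. If $\Sigma$ has a sign, then $\ell''\le s_0\ell'$ and $\langle d^2\rangle\le s_0\langle\ell'\rangle$, which gives the second.
\end{proof}

The next lemma is where condition \eqref{eq:Q} enters. It says that a function in $\cG_\beta$ that is small on the support of the disorder also has a small derivative.

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:Q} and fix $\beta_0>0$. There are finite constants $C$ and $C_R$, $R>0$, such that for all $\beta\le\beta_0$ and $f\in\cG_\beta$,
\begin{align}
|f(y)|+|f'(y)|+f''(y)&\le C_R\,\|f\|,&&|y|\le R,\label{eq:loc}\\
|f'(y+r)|&\le C\,\big(|f(y)|+(1+|y|)\|f\|\big),&&y\in\R,\ |r|\le1.\label{eq:glob}
\end{align}
\end{lemma}

\begin{proof}
Constants may change from line to line. By Lemma~\ref{lem:diff},
\begin{equation}\label{eq:harnack}
f''(y)\le e^{\kappa\beta_0|y-y'|}f''(y')\qquad\forall\,y,y'\in\R .
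\end{equation}
Fix disjoint compact intervals of positive probability for $\omega$: two if $\Sigma$ has a sign, and three otherwise. Each of them contains a point where $|f|\le C\|f\|$. By the mean value theorem, $|f'|\le C\|f\|$ at some point of their convex hull. Also $f''\le C\|f\|$ at some point of this hull. In the first case this follows from Lemma~\ref{lem:diff}, and in the second from the mean value theorem for the second divided difference. Now \eqref{eq:harnack} and two integrations give \eqref{eq:loc}, and hence \eqref{eq:glob} for $|y|\le2$.

Let $y\ge2$. The function $\tilde f(y):=f(y)-f(0)-f'(0)y$ is convex, non-negative and non-decreasing on $[0,\infty)$. By \eqref{eq:harnack}, $\int_{y-1}^{y+1}f''\le C\int_{y-2}^{y-1}f''\le C\tilde f'(y-1)$. Therefore
\[
0\le\tilde f'(y+r)\le\tilde f'(y+1)\le C\tilde f'(y-1)\le C\tilde f(y).
\]
Together with \eqref{eq:loc} at $0$, this gives \eqref{eq:glob}. The case $y\le-2$ is symmetric.
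\end{proof}

Since $\omega$ is integrable, \eqref{eq:glob} implies that, for some constant $C_*$,
\begin{equation}\label{eq:incr}
\bbE|f(\omega+r)-f(\omega)|\le C_*\,|r|\,\|f\|,\qquad|r|\le1 .
\end{equation}

\begin{lemma}\label{lem:compact}
Assume \eqref{eq:Q}. Let $(\beta_n)$ be bounded, and let $t_n\ne0$ satisfy $r_n:=t_n/\beta_n\to0$. Then $\Phi_{\beta_n}(t_n)=O(r_n^2)$. Moreover, along a subsequence, there are $f_n\in\cG_{\beta_n}$ such that $g_n:=f_n/r_n$ converges in $C^2$ on compact sets to a function $g$, with $g(\omega)\in L^2$, $g'(\omega)\in L^1$ and
\begin{equation}\label{eq:limit}
\limsup_{n\to\infty}\frac{\Phi_{\beta_n}(t_n)}{\gamma\,r_n^2}\le\bbE[g'(\omega)]-\frac12\Var(g(\omega)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, we can choose $f_n\in\cG_{\beta_n}$ with $\bbE[e^{f_n(\omega)}]=1$ and
\[
V_n:=\bbE[f_n(\omega+r_n)]\ge\max\big\{0,\ p\,\Phi_{\beta_n}(t_n)-|r_n|^3\big\}.
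\]
Let $\psi(a):=e^a-1-a$. The normalization of $f_n$ gives
\begin{equation}\label{eq:V}
V_n=\bbE[f_n(\omega+r_n)-f_n(\omega)]-\bbE[\psi(f_n(\omega))].
\end{equation}
We have $\psi(a)\ge\psi(-|a|)\ge\frac13\min\{|a|,a^2\}$. By Jensen's inequality, $V_n\ge0$ and \eqref{eq:incr},
\[
\tfrac13\min\{\|f_n\|,\|f_n\|^2\}\le\psi(-\|f_n\|)\le\bbE[\psi(f_n(\omega))]\le C_*|r_n|\,\|f_n\| .
\]
Hence $\|f_n\|\le3C_*|r_n|$ for large $n$, and both terms in \eqref{eq:V} are $O(r_n^2)$. This proves the first claim.

By \eqref{eq:loc} and Lemma~\ref{lem:diff}, $(g_n)$ is bounded in $C^3$ on compact sets, so a subsequence converges as stated. The lower bound on $\psi$ shows that
\[
\bbE\big[|g_n(\omega)|\,\ind_{\{|g_n(\omega)|>K\}}\big]\le3\max\{|r_n|,1/K\}\,\frac{\bbE[\psi(f_n(\omega))]}{r_n^2},
\]
so the variables $g_n(\omega)$ are uniformly integrable. By \eqref{eq:glob}, so are the quotients $[g_n(\omega+r_n)-g_n(\omega)]/r_n$, which converge to $g'(\omega)$. Divide \eqref{eq:V} by $r_n^2$. The first term tends to $\bbE[g'(\omega)]$. By Fatou's lemma, $\frac12\bbE[g(\omega)^2]\le\liminf_n\bbE[\psi(f_n(\omega))]/r_n^2<\infty$. This yields \eqref{eq:limit}.
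\end{proof}

\begin{lemma}\label{lem:lower}
Let $X:=\beta\omega$ and $u\in\cU$, with $0<\Var(u(X))<\infty$ and $\bbE[u'(X)]\ne0$. As $t\to0$ with the sign of $\bbE[u'(X)]$,
\[
\liminf\frac{\Phi_\beta(t)}{t^2}\ge\frac\gamma2\,\frac{\bbE[u'(X)]^2}{\Var(u(X))}.
\]
\end{lemma}

\begin{proof}
Put $v:=u-\bbE[u(X)]$ and $\lambda:=\bbE[u'(X)]/\Var(u(X))$. When $\lambda t>0$ is small, $1+\lambda tv$ belongs to $\cU$, is at least $\frac12$ and has mean one. Its logarithm is convex, so
\[
p\,\Phi_\beta(t)\ge\bbE[\log(1+\lambda tv(X))]+\lambda t^2\,\bbE\Big[\frac{u'(X)}{1+\lambda tv(X)}\Big].
\]
Since $|u'|\le ps_0u$, dominated convergence shows that the right-hand side equals $t^2\big(\lambda\bbE[u'(X)]-\frac12\lambda^2\Var(u(X))+o(1)\big)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:quad}}

\noindent\textbf{1.}
Lemma~\ref{lem:compact} with $\beta_n=\beta$ gives $\Phi_\beta(t)=O(t^2)$ as $t\to0$. Since $\Phi_\beta(t)\le s_0|t|$ for all $t$, part (a) follows.

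\medskip\noindent\textbf{2.}
For part (b), let $X=\beta\omega$ take the two values $a<b$, and let $s_+,-s_-\in\Sigma$ with $s_\pm>0$. For strictly monotone $u$ put $r(u):=\bbE[u'(X)]/(u(b)-u(a))$. Consider
\[
u_\eta(x):=(\eta+e^{s_+x})^p,\qquad u_-(x):=e^{-ps_-x}.
\]
The map $\eta\mapsto r(u_\eta)$ is real-analytic on $(-e^{s_+a},\infty)$, and it diverges at the left endpoint because $p<1$. It is therefore not constant on $[0,\infty)$, and we can pick $\eta\ge0$ with $r(u_\eta)\ne r(u_-)$. The function
\[
u:=\frac{u_\eta}{u_\eta(b)-u_\eta(a)}+\frac{u_-}{u_-(a)-u_-(b)}\in\cU
\]
satisfies $u(a)=u(b)$ and $\bbE[u'(X)]=r(u_\eta)-r(u_-)\ne0$. Since $u(X)$ is constant and $\log u$ is convex, \eqref{eq:Phi} gives $\Phi_\beta(t)\ge\gamma\,t\,\bbE[u'(X)]/u(a)$ for all $t$.

\medskip\noindent\textbf{3.}
For the upper bound in part (c), we may suppose that $\limsup_{\beta\downarrow0}A_\beta>0$. Choose $\beta_n\to0$ and $t_n$ such that $2\beta_n^2\Phi_{\beta_n}(t_n)/\gamma t_n^2$ tends to this $\limsup$. The bound $\Phi_\beta(t)\le s_0|t|$ forces $t_n=O(\beta_n^2)$, so Lemma~\ref{lem:compact} applies.

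By Lemma~\ref{lem:diff}, the limit is a polynomial $g(y)=g(0)+ay+by^2$, and $b=0$ if $\Sigma$ has a sign. Since $g(\omega)\in L^2$, we also have $b=0$ if $m_4=\infty$, and $a=b=0$ if $m_2=\infty$. In the second case of \eqref{eq:A0},
\begin{equation}\label{eq:regr}
\min_{b\in\R}\Var(a\omega+b\omega^2)=a^2\Big(m_2-\frac{m_3^2}{m_4-m_2^2}\Big),
\end{equation}
and the bracket is positive because the support of $\omega$ has at least three points. Since $\bbE[g'(\omega)]=a$, in all cases $2\bbE[g'(\omega)]-\Var(g(\omega))\le A_0$. The upper bound now follows from \eqref{eq:limit}.

\medskip\noindent\textbf{4.}
Let $\M$ be finite near $0$. By Lemma~\ref{lem:lower}, $A_\beta\ge\beta^2\cI_\beta$. The choice $u(x)=e^{psx}$ with $0<s\in\Sigma$ gives $\liminf_{\beta\downarrow0}A_\beta\ge1/m_2$, which settles the case where $\Sigma$ has a sign. Otherwise, take $s_\pm$ as in Step~2, fix $a\ne0$ and $b>0$, and let
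\[
u(x):=c_+\frac{e^{ps_+x}}{ps_+}+c_-\frac{e^{-ps_-x}}{ps_-},\qquad c_\pm:=\frac{2b}{p(s_++s_-)\beta^2}\pm\frac a{2\beta}.
\]
For small $\beta$ we have $c_\pm>0$, so $u\in\cU$. By Taylor's formula, as $\beta\downarrow0$,
\[
u(\beta\omega)-u(0)\to a\omega+b\omega^2,\qquad\beta u'(\beta\omega)\to a+2b\omega\qquad\text{in }L^2 .
\]
Hence $\liminf_{\beta\downarrow0}A_\beta\ge a^2/\Var(a\omega+b\omega^2)$. By \eqref{eq:regr}, the supremum over $a$ and $b$ is $A_0$. \qed

\section{The critical constant: proof of Theorem~\ref{th:const}}\label{sec:const}

\subsection{General disorder}

\noindent\textbf{1.}
Absorbing $\beta$ into $\omega$, we take $\beta=1$. Lemma~\ref{lem:lower} gives $\liminf_{t\downarrow0}\Phi_1(t)/t^2\ge\frac\gamma2\cI_1$. In particular $\cI_1<\infty$, by Theorem~\ref{th:quad}(a).

For the converse, apply Lemma~\ref{lem:compact} to a sequence $t_n\downarrow0$ that realizes the $\limsup$. Put $u_n:=e^{f_n}\in\cU$ and $w:=g-g(0)$. Then $(u_n-u_n(0))/t_n\to w$ pointwise, and $u_n'(0)/t_n$ is bounded. We must show that
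\begin{equation}\label{eq:goal}
\bbE[w'(\omega)]-\tfrac12\Var(w(\omega))\le\tfrac12\,\cI_1 .
\end{equation}
We may assume $w\not\equiv0$. Then some $u_n$ is non-constant, and so grows exponentially at $+\infty$. Since $\bbE[u_n(\omega)]=1$ by construction, we have $\M(\epsilon)<\infty$ for some $\epsilon>0$.

Let $\cV$ be the closure of $\{u-u(0)\colon u\in\cU,\ u(\omega)\in L^2\}$ under simultaneous convergence in $L^2$ and uniformly on compact sets. It is a convex cone of convex non-decreasing functions. By \eqref{eq:I}, the inequality \eqref{eq:goal} holds for each of the functions $u-u(0)$. It extends to the differentiable elements of $\cV$ by Fatou's lemma, because the derivatives are non-negative and, by convexity, converge pointwise. It therefore suffices to prove that $w\in\cV$.

\medskip\noindent\textbf{2.}
To each $\rho\in\cP(\Sigma)$ with $m:=\int s\,\rho(\dd s)>0$ associate $\lambda(\dd s):=s\rho(\dd s)/m\in\cP(\Sigma)$. Then
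\[
z_\rho=1+m\,\zeta_\lambda,\qquad\zeta_\lambda(y):=\int\frac{e^{sy}-1}s\,\lambda(\dd s),
\]
where the integrand is read as $y$ at $s=0$. Let $\cK$ be the closure of the set of these pairs $(m,\lambda)$ in the compact space $[0,s_0]\times\cP(\Sigma)$. By compactness of $\cP(\Sigma)$, every point of $\cK$ with $m>0$ comes from some $\rho$. Put
\[
v_{m,\lambda}:=\frac{(1+m\zeta_\lambda)^p-1}{pm}\quad(m>0),\qquad v_{0,\lambda}:=\zeta_\lambda .
\]
For each $y$, the value $v_{m,\lambda}(y)$ is continuous on $\cK$ and has the sign of $y$.

By \eqref{eq:U}, $(u_n-u_n(0))/t_n=\int_\cK v_{m,\lambda}\,\dd\Pi_n$ for a measure $\Pi_n$ of mass $u_n'(0)/t_n$. Let $\Pi$ be a weak limit point of $(\Pi_n)$, and let $\lambda_0:=\int_{\{m=0\}}\lambda\,\dd\Pi$. Then
\begin{equation}\label{eq:three}
w(y)=\int_{\{m>0\}}v_{m,\lambda}(y)\,\dd\Pi+\int_{\{s>0\}}\frac{e^{sy}-1}s\,\lambda_0(\dd s)+\lambda_0(\{0\})\,y .
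\end{equation}
All contributions have the sign of $y$. Hence each term, and each partial integral, is dominated by $|w|$, which is in $L^2$.

\medskip\noindent\textbf{3.}
We check by dominated convergence that the three terms in \eqref{eq:three} lie in $\cV$.

The first term is the limit of the integrals over $\{m>1/k\}$, which are of the form $u-u(0)$ with $u\in\cU$.

The second term is the limit of the integrals over $\{s>1/k\}$, which are of the form $c\,(z_\rho-1)$ with $c\ge0$. Each of these is the limit, as $\eta\downarrow0$, of $c\,[(1-\eta+\eta z_\rho)^p-1]/p\eta$. The latter functions are of the form $u-u(0)$, and they are dominated by $c\,|z_\rho-1|/p$ because $p\le1$.

If the third term is present, then $\omega\in L^2$. Moreover, $0$ is an accumulation point of $\Sigma$, because $\lambda_0$ is carried by the closure of $\Sigma\setminus\{0\}$. As $s\downarrow0$ in $\Sigma$, we have $(e^{psy}-1)/ps\to y$ on compact sets, and also in $L^2$ since $\M(\epsilon)<\infty$. This completes the proof of part (a).

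\subsection{Gaussian disorder}

\noindent\textbf{1.}
Let $\Sigma=\{0,1\}$, and regard $u(\beta\omega)$ as a function of the mean-one variable $\xi:=e^{p\beta\omega-p^2\beta^2/2}$. Each $u\in\cU$ is then a mixture of functions $(a+b\,\xi^\gamma)^{1/\gamma}$ with $a,b\ge0$. Hence $u$ is convex in $\xi$, and $u/\xi$ is non-increasing. The functions $1-q+q\xi$ with $q\in[0,1]$ belong to $\cU$.

The law of $\beta\omega+t$ has density $r=c\,\xi^\theta$ with respect to that of $\beta\omega$, where $\theta:=\gamma t/\beta^2$ and $c>0$. To prove \eqref{eq:gauss}, it suffices to find $u_*=1-q+q\xi$ such that
\begin{equation}\label{eq:KKT}
\bbE[r\,u/u_*]\le\bbE[u]\qquad\text{for all integrable }u\in\cU .
\end{equation}
Indeed, Jensen's inequality then gives $\bbE[r\log u]-\log\bbE[u]\le\bbE[r\log u_*]$.

\medskip\noindent\textbf{2.}
If $\theta\ge1$, take $u_*=\xi$. Under the probability $\xi\,\dd\bbP$, the non-decreasing function $r/\xi$ and the non-increasing function $u/\xi$ are negatively correlated. This is \eqref{eq:KKT}.

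If $0<\theta<1$, then the concave function $q\mapsto\bbE[r\log(1-q+q\xi)]$ has derivative $e^{pt}-1>0$ at $0$ and $1-e^{p^2\beta^2-pt}<0$ at $1$. Let $q\in(0,1)$ be its maximizer. Stationarity and $\bbE[r]=1$ give $\bbE[r/u_*]=\bbE[r\xi/u_*]=1$. Thus the bounded function $r/u_*-1$ is orthogonal to all affine functions of $\xi$.

The function $r-u_*$ is strictly concave in $\xi$, and is negative near $0$ and near $\infty$. Since $r/u_*-1$ has mean zero, $r-u_*$ is positive exactly on a non-empty interval $(\xi_1,\xi_2)$. Let $l$ be the affine function that agrees with $u$ at $\xi_1$ and $\xi_2$. By convexity, $(u-l)(r/u_*-1)\le0$ everywhere. Taking expectations gives \eqref{eq:KKT}.

\medskip\noindent\textbf{3.}
By \eqref{eq:gauss}, $\Phi_\beta(t)=\gamma\,\tilde\Phi_{\beta/\gamma}(t/\gamma)$, where $\tilde\Phi$ is the function \eqref{eq:Phi} for the exponent $1$. For that exponent the cone consists of the functions $a+be^x$, so \eqref{eq:I} at strength $\beta/\gamma$ equals $1/(e^{\beta^2/\gamma^2}-1)$. Part (a) now yields \eqref{eq:gauss2}. \qed

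\section{Tilting versus shifting: proof of Theorem~\ref{th:tilt}}\label{sec:tilt}

\noindent\textbf{1.}
As a function of a single $\omega_n$, $\log Z_N$ equals a constant plus $\log z_\rho(\beta\omega_n)$ for some $\rho\in\cP(\Sigma)$. Replacing the tilted variables by shifted ones, one at a time, we obtain \eqref{eq:tilt} from the definition of $C^\pm$. The product models $\p_N=\rho^{\otimes N}$ at $h=0$ show that the constants cannot be improved.

\medskip\noindent\textbf{2.}
We show that $C^->0$. Write the density of the tilt as $L=e^{\delta(\omega-y_0)}$. Since $L$ is non-constant with mean one, there is an $\eta>0$ such that $\{\omega\ge y_0+\eta\}$ and $\{\omega\le y_0-\eta\}$ both have positive probability.

The function $f(y):=\log z_\rho(\beta y)-\log z_\rho(\beta y_0)$ is increasing and vanishes at $y_0$. Hence on $[y_0-\eta,y_0+\eta]$ we have $|f|\le C\,\bbE[|f(\omega)|\ind_{\{|\omega-y_0|\ge\eta\}}]$, with $C$ independent of $\rho$. On $\{|\omega-y_0|\ge\eta\}$ the variable $|L-1|$ is bounded away from zero. Therefore
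\[
\bbE_\delta[f(\omega)]-\bbE[f(\omega)]=\bbE\big[|L-1|\,|f(\omega)|\big]\ge c\,\|f\|,
\]
with $c>0$ independent of $\rho$. Comparing with \eqref{eq:incr} for the exponent $\gamma=1$, we get $t_\rho/\beta\ge\min\{1,c/C_*\}$.

\medskip\noindent\textbf{3.}
Suppose that $\M(\delta+\beta s_0)<\infty$, and put $t:=s_0^{-1}\log\bbE_\delta[e^{\beta s_0\omega}]$. Then $\bbE_\delta[e^{s\beta\omega}]\le e^{st}$ for all $s\in[0,s_0]$. Two applications of Jensen's inequality give
\[
\bbE_\delta[\log z_\rho(\beta\omega)]\le\log z_\rho(t)\le\bbE[\log z_\rho(\beta\omega+t)].
\]
So $t_\rho\le t$ for all $\rho$, and $C^+<\infty$.

Conversely, suppose that $t_\rho\le t<\infty$ for all $\rho$. Up to an additive constant, $\ell_\epsilon(x):=\log(1+\epsilon e^{s_0x})$ is of the form $\log z_\rho$, and it satisfies $\ell_\epsilon(x+t)\le e^{s_0t}\ell_\epsilon(x)$. Hence
\[
\bbE\big[(L-e^{s_0t})\,\ell_\epsilon(\beta\omega)/\epsilon\big]\le0 .
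\]
The integrand is bounded from below uniformly in $\epsilon$. Letting $\epsilon\downarrow0$, Fatou's lemma gives $\bbE[(L-e^{s_0t})e^{\beta s_0\omega}]\le0$, which forces $\M(\delta+\beta s_0)<\infty$. \qed

\end{document}
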